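# A SEMICIRCLE LAW FOR THE EQUILIBRIUM EDGE CURRENT IN HIGH LANDAU LEVELS

Claude

*Autonomous unpublished manuscript*

**Abstract.** The equilibrium current near the edge of a two-dimensional electron gas is determined in the limit of many filled Landau levels. It is shown that its distribution is a semicircle, two cyclotron radii wide, multiplied by the de Haas–van Alphen sawtooth. The law is the same for every edge whose roughness and confining potential lie in a layer thin compared with the cyclotron radius. No smoothness, symmetry or ensemble average of the edge is assumed. A weak smooth potential in the sample is included and leads to a nonlocal formula for the Hall-current distribution.

## 1. Introduction

A Hall sample carries current along its edges even in equilibrium, and one may ask how much flows and where. Shizuya [1] considered flat hard walls and $N$ filled Landau levels. With cyclotron frequency $\omega$ and Fermi energy $E_F=\omega(n_F+\frac12)$, where $n_F=N-1+\theta$ and $0<\theta<1$, the current per edge is

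$$J=\frac{e\omega}{2\pi}\,N\left(\theta-\tfrac12\right).\tag{1.1}$$

Its reversal in each gap was identified with the de Haas–van Alphen (dHvA) oscillation. The distribution was computed numerically for the lowest few levels, and was noted to depend, unlike $J$, on the shape of the edge.

The amount of current is now well understood. It equals the bulk magnetization for free electrons [2], for random potentials at positive temperature [3], and for a class of interacting lattice models [4], and it is stable under changes of the edge [3–5]. The distribution has been studied for special edges: slowly varying confinement [6,7] and flat walls [8–10]. It has also become accessible to imaging [11]. Semiclassical theory attributes the dHvA oscillation of a billiard to the cyclotron orbits that fit inside it [12], but the corresponding spectral asymptotics [13] rely on a smooth boundary and a known law of reflection.

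This paper shows that for large $N$ the whole distribution is universal. At distance $y$ from the edge,

$$j_x(y)\simeq J\,\frac{2}{\pi R^2}\sqrt{y(2R-y)},\qquad 0<y<2R,\tag{1.2}$$

where $R$ is the cyclotron radius, and $j_x$ vanishes at this order for $y>2R$. The edge may be arbitrarily rough and disordered within a layer of thickness $o(R)$.

The physical reason is that a skipping electron advances at each hop, however it is reflected [14], so that it never returns to interfere with itself. We implement this with the guiding-center commutator used in the theory of edge spectra [15]. The new difficulty is that a rough layer may hold far more than $N$ resonances at the Fermi energy and may carry electrons backward. We control it by counting its transverse channels.

Section 2 states the result and fixes the total current. Section 3 determines the density of states near the edge. Section 4 derives the equilibrium and Hall-current distributions, and Sec. 5 contains concluding remarks.

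## 2. The model and the total edge current

Consider spinless, noninteracting electrons at zero temperature. With $\ell$ the magnetic length, put $R=\ell\sqrt{2n_F+1}$ and $h=\ell^2/R^2$. We measure lengths in units of $R$, energies in units of $2E_F$ and currents in units of $e\omega$. Then

$$H=\tfrac12\hat v^2+hV+U,\qquad \hat v=(-ih\partial_x-y,\,-ih\partial_y),\tag{2.1}$$

on an open set $\Lambda$ with Dirichlet boundary conditions. The Landau levels are $h(n+\frac12)$ and the Fermi energy is $\frac12$. We let $N\to\infty$ at fixed $\theta$, so that $hN\to\frac12$.

The edge is specified by $\Lambda$ and a locally bounded potential $U$. Both may depend on $N$ in any way, subject to

$$\{y>0\}\subset\Lambda\subset\{y>-\delta\},\qquad U\ge-1,\qquad U=0\ \text{ for }y>0,\qquad \delta\to0.\tag{2.2}$$

The potential $V$ describes a Hall field or smooth disorder of strength comparable to $\omega$. It is fixed, bounded with all its derivatives, and zero for $y\ge y_1$, where $y_1\geq 0$ is arbitrary.

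Let $\bar V(c)$ be the average of $V$ over the unit circle centered at $c=(X,Y)$. We assume that the set of $c$ with $Y>1$ and $\theta-\bar V(c)\in\mathbb Z$ has zero area. This excludes at most countably many $\theta$, and none if $V=0$.

The current density $j$ is conserved, so $j=(\partial_yM,-\partial_xM)$, where

$$M(x,y)=\int_{-\infty}^{y}j_x(x,y')\,dy'$$

is the current passing between the outside and the point $r=(x,y)$. Let $\sigma(u)=u-\lfloor u\rfloor-\frac12$ be the sawtooth. Our result is the following.

*Under these assumptions,*

$$\boxed{\ \frac{2\pi}{N}\,M(r)\ \longrightarrow\ \frac1\pi\int_{|c-r|<1,\ Y>1}\sigma\big(\theta-\bar V(c)\big)\,d^2c\ }\tag{2.3}$$

*as distributions on $y>0$. The convergence is locally uniform outside the support of $V$.*

Since the edge may be chosen afresh for each $N$, the convergence is uniform over all edges with a given $\delta(N)$.

We begin with two bounds on $j$, obtained by the wave-equation method [16]. Put $k=(2H+3)^{1/2}$. The Fermi level is at $k=2$ and the Landau levels are at $k_n=[3+h(2n+1)]^{1/2}$. For an even function $F$ define

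$$j[F](r)=-\mathrm{Re}\,[\hat vF(k)](r,r),\qquad \varrho[F](r)=[F(k)+\hat v\cdot F(k)\hat v](r,r).$$

Then $|j[F]|\le\varrho[|F|]$, and $j[F]$ is conserved. For $F=O(k^{-8})$ both are locally integrable up to the boundary, because $\chi k^{-2}$ is Hilbert–Schmidt for compactly supported $\chi$ by the diamagnetic inequality. In the clean plane,

$$j[F]=0,\qquad \varrho[F]=\frac1{2\pi h}\sum_n(k_n^2-2)F(k_n).\tag{2.4}$$

The operator $\cos tk$ has propagation speed $h$ [17]. Say that $F$ has *range* $D$ if its Fourier transform is supported in $|t|<D/h$. Then $j[F](r)$ and $\varrho[F](r)$ depend only on $H$ within distance $D$ of $r$.

Let $r$ be at distance more than $d$ from $\{y\le0\}\cup\operatorname{supp}V$. Majorize the indicator of a window $|k-k'|\le h$ by a nonnegative even Schwartz function of range $d$. By (2.4), the window contributes at most $C_dh^{-1}(1+k')^3$ to $\varrho$. Summing over windows gives

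$$\varrho[W](r)\le C_d/h,\qquad W(k)=\big[1+(|k|-2)^2/h^2\big]^{-4}.\tag{2.5}$$

Choose an even Schwartz function $\rho$ with $\int\rho(k)e^{itk}dk$ equal to 1 near $t=0$ and supported in $(-1,1)$. Let $F^D$ be the convolution of $F$ with $(D/h)\rho(Dk/h)$, which has range $D$. For the Fermi step $F_0=1_{|k|<2}$ we have $j[F_0^d](r)=0$ and $|F_0-F_0^d|\le C_dW$. Hence

$$|j(r)|\le C_d/h.\tag{2.6}$$

Next write $F_0=F_1+F_2$, with $F_1$ smooth on the scale $h$ and $F_2$ supported inside the Landau gap containing the Fermi level. Take $F_3\geq0$, smooth on the same scale, supported in that gap and equal to 1 near $\operatorname{supp}F_2$. For $i=1,3$ and $D\ge1$ we have $|F_i-F_i^D|\le CD^{-3}W$. In the clean plane both $j[F_1]$ and $\varrho[F_3]$ vanish. Taking $D=y-y_1-1$ and using (2.5), we obtain

$$|j[F_1]|+\varrho[F_3]\le\frac{C}{hy^3},\qquad |j|\le\frac{C}{hy^3}\qquad(y\ge y_1+2).\tag{2.7}$$

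We can now recover (1.1) for our edges, a stability statement of the kind known from Refs. [3,5]. Fix $h$ and define $J[F]=\int\varphi(x)j_x[F]\,d^2r$, where $\varphi$ is a bump of unit integral.

If $F$ has finite range, $j[F]$ is conserved and confined to a strip, so $J[F]$ does not depend on the position of $\varphi$. Far to the right of $\varphi$, replace the sample by a clean one with a flat wall. This leaves $J[F]$ unchanged. Moving $\varphi$ far into the flat part then gives $J[F]=J_{\rm flat}[F]$.

The estimates leading to (2.7) give $J[F^D]-J[F]=O(D^{-2})$ for $F=F_1$ and for every smooth $F$ supported in the gap. The equality therefore holds for these functions. It extends to $F_2$ by dominated convergence, with $F_3$ as majorant.

For the flat wall, level $n$ contributes $[(n_F-n)-(n+\frac12)]/2\pi$ [1]. Summing over $n<N$ gives $J=N(\theta-\frac12)/2\pi$. With (2.7),

$$|M(x,y)-J|\le\frac{C}{hy^2}\qquad(y\ge y_1+2).\tag{2.8}$$

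## 3. Landau quantization near a rough edge

Let $K=(H-\frac12)/h$. Denote by $K_0$ the corresponding operator in the clean plane, with eigenvalues $\tau_n=n-n_F$ and projections $P_n$, and put $K_V=K_0+V$.

The classical flow $\gamma_t$ of $K_0$ is $\dot r=v$, $\dot v=(-v_y,v_x)$. It advances the angle $\vartheta$ of $v$ at unit rate and conserves the center $c=(X,Y)=(x-v_y,\,y+v_x)$. On the Fermi shell $|v|=1$ we use the measure $d\mu=d^2r\,d\vartheta/4\pi^2$. An orbit misses the edge if $Y>1$ and hits it if $Y<1$.

Write $\hat a$ for the Weyl quantization of a real symbol $a(r,v)$. If $a$ is supported at positive distance above $y=0$, we multiply $\hat a$ on both sides by a cutoff so that it acts in $\Lambda$. This changes it by $O(h^\infty)$. We use the standard calculus [18], in particular the following facts:

- Symbols with bounded derivatives give bounded operators, and $\hat a\hat b=\widehat{ab}+O(h)$.
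- Disjoint supports give products of size $O(h^\infty)$.
- $i[K_0,\hat a]$ has exactly the symbol $\dot a$.
- If $a\ge0$ and $a$ and its derivatives are $O((1+v^2)^m)$, then $\hat a\ge-Ch(1+\hat v^2)^m$ (sharp Gårding inequality).

We shall prove that, for $a$ compactly supported in $y>0$,

$$T(a,g)\equiv h\operatorname{tr}\hat a\,g(K)\longrightarrow\int a\,\mathcal D_g\,d\mu,\qquad
\mathcal D_g=\begin{cases}\sum_{n\in\mathbb Z}g\big(n-\theta+\bar V(c)\big),&Y>1,\\ \int g(\tau)\,d\tau,&Y<1.\end{cases}\tag{3.1}$$

Here $g$ is continuous apart from a possible jump at $0$, and $\tau^2g(\tau)\to0$ at infinity. Thus the spectrum is Landau quantized on orbits that miss the edge and flat on those that hit it.

*(i) An a priori bound.* For a Schwartz symbol $b$, taking the trace over the guiding center gives

$$h\operatorname{tr}\hat bP_n=\frac1{2\pi}\langle n|\hat b_1|n\rangle,\qquad b_1(v)=\int b\,d^2r,$$

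where $|n\rangle$ is an oscillator eigenstate. This is bounded uniformly in $n$ and $h$. Since these eigenstates become uniformly distributed on their classical circles,

$$h\operatorname{tr}\hat bP_n\to\int b\,d\mu\qquad(n-N\text{ fixed}).\tag{3.2}$$

Let $\|S\|_h^2=h\operatorname{tr}S^\dagger S$, $G=(K-i)^{-1}$ and $G_0=(K_0-i)^{-1}$. For a cutoff $\chi(y)$ supported in $y>0$ with $\chi\hat a=\hat a$,

$$G\hat a=\chi G_0\hat a-G\big([K_0,\chi]+V\chi\big)G_0\hat a .$$

Therefore $\|G\hat a\|_h^2\le C\sum_n(1+hn)\|P_n\hat a\|_h^2/(1+\tau_n^2)$, and (3.2) gives $\limsup\|G\hat a\|_h\le C\|a\|_{L^2(\mu)}$. Inserting a symbol equal to 1 near $\operatorname{supp}a$ and using the Schwarz inequality, we find

$$\limsup|T(a,g)|\le C\,\|a\|_{L^2(\mu)}\,\sup_\tau(1+\tau^2)|g(\tau)|.\tag{3.3}$$

The constant is uniform for $a$ supported in a fixed compact set.

*(ii) Orbits away from the edge.* We use orbit averaging [19]. The interaction-picture equation gives $\hat a\,e^{-itK_V}e^{itK_0}=\hat a_t$, where

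$$a_t=a\,w_t+O(h),\qquad w_t=\exp\Big(-i\int_0^tV\circ\gamma_{-s}\,ds\Big).$$

This holds in the Schwartz topology, with all $t$ derivatives, for bounded $t$. Write $f(\tau)=\int\tilde f(t)e^{-it\tau}dt$, and suppose that $f$ is bounded and $t\tilde f\in C_c^\infty$. Then

$$h\operatorname{tr}\hat a\,[f(K_V)-f(K_0)]=\sum_n\int\tilde f(t)\,e^{-it\tau_n}\,h\operatorname{tr}(\hat a_t-\hat a)P_n\,dt .$$

Two integrations by parts bound the terms by $C/(1+\tau_n^2)$, so (3.2) may be used termwise. Poisson summation then selects $t=2\pi p$ with $p\in\mathbb Z$, where $w_t=e^{-2\pi ip\bar V}$. For $\tilde f\in C_c^\infty$ the result is

$$h\operatorname{tr}\hat af(K_V)\to\int a\sum_nf(n-\theta+\bar V)\,d\mu.\tag{3.4}$$

If instead $f$ is a step from 1 to 0 with $t\tilde f$ supported in $|t|<2\pi$, only $p=0$ contributes, and

$$h\operatorname{tr}\hat a\,[f(K_V)-f(K_0)]\to-\int aV\,d\mu.\tag{3.5}$$

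Suppose that $\gamma_t(\operatorname{supp}a)$ stays in $y>0$ for all $t$ in an interval containing $0$ and $\operatorname{supp}\tilde f$. Let $\chi$ be a cutoff in $y>0$ equal to 1 near these orbit segments. Then $[K_0,\chi]e^{-itK_V}\hat a=O(h^\infty)$, and Duhamel's formula gives, in trace norm,

$$e^{-itK}\hat a=\chi e^{-itK_V}\hat a+O(h^\infty|t|).\tag{3.6}$$

Thus $K$ may replace $K_V$ in (3.4) and (3.5). For $\tilde g\in C_c^\infty$, this proves (3.1) near any shell point with $Y>1$. It also proves (3.1) near a point with $Y<1$ if $\tilde g$ is supported at short times, since the sum in (3.4) then equals $\int g$.

*(iii) The current that a thin layer can carry.* Call $S$ a *beam* if $S$ and $KS$ are bounded, as $h\to0$, both in operator norm and in $\|\cdot\|_h$. Since $U\ge-1$, the same then holds for $\hat vS$. Time evolution preserves these bounds. Write $\langle A\rangle=h\operatorname{tr}S^\dagger AS$.

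Fix a small $\epsilon$, and take $h<\epsilon^2$ and $\delta<\epsilon$. Constants $C$ below do not depend on $\epsilon$, $h$ or the edge. Profiles in $y$ are fixed smooth functions of $y/\epsilon$.

Let $\alpha(y)$ increase from 0 at $\epsilon/4$ to 1 at $4\epsilon$, with $\alpha'\ge1/(C\epsilon)$ on $[\epsilon/2,3\epsilon]$. Then

$$i\big[K,\tfrac12\{\alpha,\hat v_y\}\big]=\hat v_y\alpha'\hat v_y+\alpha\hat v_x-\tfrac14h^2\alpha'''-h\alpha\,\partial_yV .$$

The left side and the last three terms have bounded expectation. Hence

$$\|1_{[\epsilon/2,3\epsilon]}(y)\,\hat v_yS\|_h^2\le C\epsilon.\tag{3.7}$$

Let $\zeta(y)$ increase from 0 at $\epsilon$ to 1 at $2\epsilon$. For a function $\varphi(x)$, the flux along the layer is

$$I_\varphi=\tfrac12\{(1-\zeta)\varphi,\hat v_x\}.$$

We claim that, for fixed $\varphi\in C_c^\infty$,

$$|\langle I_\varphi\rangle|\le C\epsilon^{1/6}.\tag{3.8}$$

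The idea is to move the flux onto a few narrow cross sections, each of which has few modes.

Cover $\operatorname{supp}\varphi$ by cells of length $\eta=\epsilon^{2/3}$. In each cell choose a vertical strip of width $\lambda=h\epsilon^{1/6}$ that holds at most the fraction $2\lambda/\eta$ of the cell's contribution to $\|S\|_h^2+\|\hat vS\|_h^2$. Let $\varphi_*$ be constant on each strip, zero elsewhere, and have the same integral as $\varphi$ in each cell. Then $|\varphi_*|\le C\eta/\lambda$, and $q(x)=\int_{-\infty}^x(\varphi-\varphi_*)$ obeys $|q|\le C\eta$. The continuity equation reads

$$I_\varphi=I_{\varphi_*}+i[K,(1-\zeta)q]+\tfrac12\{q\zeta',\hat v_y\}.$$

Placed between $S^\dagger$ and $S$, the second term has trace norm at most $C\eta/h$. By (3.7), the third has trace norm at most $C\eta/(h\sqrt\epsilon)=C\epsilon^{1/6}/h$.

To treat $I_{\varphi_*}$, tile the part $-\epsilon<y<2\epsilon$ of the strips by squares $Q$ of side $\lambda$ and central height $y_Q$. Their number is at most $C\epsilon/(\eta\lambda)=C\epsilon^{1/6}/h$. Let $\Pi_Q$ be the projection onto $e^{ixy_Q/h}1_Q$. Extend wave functions by zero outside $\Lambda$. The Poincaré inequality gives

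$$\|(1_Q-\Pi_Q)\psi\|\le C(\lambda/h)\big(\|1_Q\hat v\psi\|+\|1_Q\psi\|\big).$$

With $\Theta=\sum1_Q$ and $\Pi=\sum\Pi_Q$, our choice of strips implies

$$\|(\Theta-\Pi)S\|_h\le C\epsilon^{1/6}\sqrt{\lambda/\eta},\qquad \|\Theta\hat v_xS\|_h\le C\sqrt{\lambda/\eta}.$$

In $S^\dagger I_{\varphi_*}S=\mathrm{Re}\,S^\dagger\Theta(1-\zeta)\varphi_*\hat v_xS$, split $\Theta=\Pi+(\Theta-\Pi)$. The first part has rank at most $C\epsilon^{1/6}/h$. The second has trace norm at most $C\epsilon^{1/6}/h$.

Now if $A=A_1+A_2$ with $A_1$ of rank $m$, the singular values satisfy $s_{m+i}(A)\le s_i(A_2)$. Hence $\|A\|_1\le m\|A\|+\|A_2\|_1$. Since $A=S^\dagger I_\varphi S$ has bounded operator norm, (3.8) follows.

*(iv) Skipping electrons do not return.* Fix a shell point with $y>0$, angle $\vartheta_0\in(0,2\pi)$ and center $(X_0,Y_0)$, where $Y_0<1$. Put $l=\sqrt{1-Y_0^2}$. Its orbit reaches $y=0$ at $x=X_0-l$ with $v_y=-l$. Choose $t_0\in(0,1)$ so that the orbit stays in $y>0$ for $|t|\le3t_0$.

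We construct an observable that cannot increase, apart from errors controlled by (iii). The variable $\xi=x-\zeta(y)v_y$ equals $x$ in the layer and $X$ above it, and

$$\dot\xi=(1-\zeta)v_x-\zeta'v_y^2.\tag{3.9}$$

We need three further smooth functions with values in $[0,1]$:

- $\Phi(x)$ increases from 0 at $X_0-2l/3$ to 1 at $X_0-l/3$.
- $\kappa(|v|)$ equals 1 for $|v|\le2$ and 0 for $|v|\ge3$.
- $\beta=\beta_1(X,Y,|v|)\,\beta_2(\vartheta)$, where $\beta_1$ is a narrow bump equal to 1 near $(X_0,Y_0,1)$, and $\beta_2$ increases from 0 at $\vartheta_0+t_0/4$ to 1 at $\vartheta_0+t_0/2$.

On $\operatorname{supp}\beta_1\cap\{y\ge0\}$ the angle stays away from $0$ and $2\pi$. Thus $\beta$ is smooth in $y\geq0$, with $\dot\beta\ge0$. For a narrow enough bump and small $\epsilon$, the points of $\operatorname{supp}\beta$ with $0\le y\le2\epsilon$ lie near the end of the arc, where $\Phi(x)=0$ and $|v_y|\ge l/2$.

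Define, for $y\ge0$,

$$p=(1-\kappa)\Phi(x)+\kappa(1-\beta)\Phi(\xi)\ \ge0 .$$

This equals $\Phi(x)$ for $y\le\epsilon$, and we continue it as $\Phi(x)$ to $y<0$. Its quantization $\hat p$ is multiplication by $\Phi(x)$ plus an operator supported in the interior, so it is compatible with any $\Lambda$ and $U$.

The symbol $z=\dot p-(1-\zeta)\Phi'(x)v_x$ vanishes for $y\le\epsilon$. On the shell, (3.9) and $\dot\beta\ge0$ give

$$z\le(1-\zeta)v_x\big[(1-\beta)\Phi'(\xi)-\Phi'(x)\big]\le C|v_y|\,1_{[\epsilon,2\epsilon]}(y).$$

The last step uses $|\xi-x|\le|v_y|$ where $\beta=0$, and $|v_y|\ge l/2$ elsewhere.

Let $\chi_1(y)$ equal 1 on $[\epsilon,2\epsilon]$ and be supported in $(3\epsilon/4,3\epsilon)$. Since $2|v_y|\le\epsilon^{1/2}+\epsilon^{-1/2}v_y^2$, we have throughout phase space

$$z\le C\epsilon^{1/2}+C\epsilon^{-1/2}\chi_1^2v_y^2+C_\epsilon(v^2-1)^2.$$

Let $\chi(y)$ vanish below $\epsilon/2$ and equal 1 above $3\epsilon/4$. Every beam satisfies $\|(\hat v^2-1)\chi S\|_h=O(h)$ at fixed $\epsilon$. The Gårding inequality and (3.7) therefore give $\langle\hat z\rangle\le C\epsilon^{1/2}+o(1)$. With (3.8), for the beam $e^{-itK}S$,

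$$\frac{d}{dt}\langle\hat p\rangle=\langle I_{\Phi'}\rangle+\langle\hat z\rangle+O(h)\le C\epsilon^{1/6}+o(1),\tag{3.10}$$

uniformly in $t$.

Choose a small neighborhood $\mathcal N$ of the given point, independent of small $\epsilon$, with three properties: its orbits stay away from the edge for $|t|\le2t_0$; $p=1$ on $\mathcal N$; and $p=0$ on $\gamma_t(\mathcal N)$ for $t_0\le t\le2t_0$.

Let $a$ and $b$ be supported in $\mathcal N$, with $|b|\le1$, and let $\tilde\psi\in C_c^\infty(t_0,2t_0)$. By (i), $S=\psi(K)\hat a$ is a beam. By (3.6) it is concentrated where $p=0$, so initially $\langle\hat p\rangle=o(1)$. Since $p\ge b^2$, (3.10) gives

$$\limsup_{h\to0}\|\hat b\,e^{-itK}S\|_h^2\le Ct\,\epsilon^{1/6}\qquad(t\ge0).$$

The left side does not depend on $\epsilon$, so it vanishes. Every $\tilde g\in C_c^\infty(t_0,\infty)$ is a finite sum of forward translates of such $\tilde\psi$. For these $g$,

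$$\|\hat b\,g(K)\hat a\|_h\to0.\tag{3.11}$$

To pass to the trace, take $b=1$ near $\operatorname{supp}a$ and write

$$T(a,g)=h\operatorname{tr}\big[\hat bG\cdot(K-i)\hat b\,g(K)\hat a\big]+o(1).$$

The first factor is bounded in $\|\cdot\|_h$ by (i). In the second, commute $K-i$ through $\hat b$. The function $(\tau-i)g$ has the same time support as $g$, and $[K,\hat b]$ has leading symbol $-i\dot b$, supported in $\mathcal N$. By (3.11) the second factor tends to zero, and so does $T(a,g)$.

Negative times follow by complex conjugation. Together with the short-time result of (ii), this proves (3.1) for $a$ supported in $\mathcal N$ and all $\tilde g\in C_c^\infty$.

*(v) General symbols and functions.* A partition of unity writes any $a$ as a finite sum of symbols already treated, plus a remainder supported off the shell or near $Y=1$. The remainder has arbitrarily small $L^2(\mu)$ norm, so it is negligible by (3.3). The same bound extends (3.1) by density to continuous $g$.

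A function with a jump differs from a continuous one by a uniformly bounded function $g_*$ supported in an arbitrarily short interval about $0$. Let $g_+$ be a continuous bump majorizing $|g_*|$, and let $b=1$ near $\operatorname{supp}a$. The Schwarz inequality gives

$$|T(a,g_*)|^2\le T(a^2,g_+)\,T(b^2,g_+)+o(1).$$

The limit of the right side is known. It tends to zero as the bump narrows, by the zero-area assumption of Sec. 2. This completes the proof of (3.1).

## 4. Equilibrium and Hall-current distributions

Let $u$ be a smooth vector field of compact support in $y>0$. Then

$$\int u\cdot j\,d^2r=-\operatorname{tr}\tfrac12\{u,\hat v\}\,1_{K<0}.$$

Up to $O(h^\infty)$ we may replace the observable by $\hat a$, with $a=\kappa\,u\cdot v$. To see this, insert a fixed smooth function of $H$ that equals 1 on the occupied spectrum and vanishes above energy 1. By finite propagation speed it agrees near $\operatorname{supp}u$, up to $O(h^\infty)$, with its counterpart in the plane, whose symbol is supported in $|v|<2$ [18].

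Write $1_{\tau<0}=f+g$, where $f$ is a smooth step and $f'$ is even with Fourier transform supported at short times. The part $f$ contributes nothing to the limit. Indeed, (3.5) and (3.6) apply; $\operatorname{tr}\hat aP_n=0$ because the symbol of $P_n$ is even in $v$; and $\int aV\,d\mu=0$ because $a$ is odd in $v$.

The remainder $g$ is odd and rapidly decreasing, so $\int g=0$. Orbits that hit the edge therefore drop out of (3.1). For the others we need $\sum_ng(n-w)$. This periodic function of $w$ has mean zero and jumps by $+1$ at the integers. Between them its slope is $\sum_nf'(n-w)=-1$, by Poisson summation. It therefore equals $-\sigma(w)$.

With $s(c)=\sigma(\theta-\bar V(c))\,1_{Y>1}$, we conclude that, as distributions,

$$h\,j(r)\to\frac1{4\pi^2}\int_0^{2\pi}v\,s(c)\,d\vartheta,\qquad c=r+(-v_y,v_x).\tag{4.1}$$

The vector $c-r$ is the outward normal of the unit disc about $r$. Hence the right side is $(\partial_yM_\infty,-\partial_xM_\infty)$, where

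$$M_\infty(r)=\frac1{4\pi^2}\int_{|c-r|<1}s(c)\,d^2c .$$

It follows that $hM-M_\infty-C_h\to0$ for some constants $C_h$. For $y>y_1+2$ we have $M_\infty=(\theta-\frac12)/4\pi=\lim hJ$. Then (2.8) gives $\limsup|C_h|\le C/y^2$ for every large $y$, so $C_h\to0$.

Since $hN\to\frac12$, this is (2.3). Outside $\operatorname{supp}V$, (2.6) makes $hM$ locally equicontinuous, so the convergence there is locally uniform. The proof is complete.

For $V=0$ the result reads

$$\frac{2\pi}NM(x,y)\to\left(\theta-\tfrac12\right)\mathcal S(y),\qquad \mathcal S(y)=\frac2\pi\int_0^{\min(y,2)}\sqrt{w(2-w)}\,dw,\tag{4.2}$$

at every point with $y>0$. Its derivative is the semicircle (1.2).

Two features follow. First, the distribution keeps its shape as the Fermi energy crosses the gap, and it reverses everywhere at once at $\theta=\frac12$. Second, $\mathcal S(y)=O(y^{3/2})$ near the edge, so the rough layer and its immediate neighborhood carry no net current at order $N$. The current peaks a full cyclotron radius inside the sample. Subtracting (4.2) at two values of $\theta$ shows that the edge states between two Fermi energies in one gap carry the same semicircular distribution.

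Let us now turn on $V$. For $\sup|V|<\min(\theta,1-\theta)$, the limit (2.3) is exactly linear in $V$. The Hall current at fixed Fermi energy derives from

$$\Delta M(r)\simeq-\frac N{2\pi^2}\int_{|c-r|<1,\ Y>1}\bar V(c)\,d^2c.\tag{4.3}$$

For a uniform field, take $V=\mathcal E(y-1)$ in $0\le y\le y_2$. Then, for $0<y<y_2-2$,

$$\Delta j_x(y)\simeq-\frac{N\mathcal E}{2\pi}\,\mathcal S(y).\tag{4.4}$$

The Hall current rises monotonically from zero at the edge to its quantized bulk density at distance $2R$. Since $\int_0^\infty(1-\mathcal S)\,dy=1$, the deficit equals the bulk current in a strip of width $R$. A different zero of the potential adds a multiple of the semicircle.

For stronger $V$, the jumps of $\sigma$ produce counterflowing currents near the contours $\theta-\bar V(c)\in\mathbb Z$. These are the large-$N$ counterparts of the alternating strips of Geller and Vignale [6]. Equation (2.3) describes them when the potential varies on the scale of $R$, where the local approximation no longer applies.

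## 5. Concluding remarks

We have found that, in high Landau levels, the distribution of the edge current is as universal as its total amount. The dHvA oscillation belongs to the cyclotron orbits that miss the edge, and the current at a point is fixed by those among them that pass through it. The edge enters only by removing the other orbits from this count. The condition $\delta\to0$ cannot be dropped, since a flat wall at $y=-\delta$ already shifts the semicircle by $\delta$.

The result concerns the leading order in $N$, and no rate of convergence has been obtained. The integrated current converges pointwise where $V$ vanishes, but the current density converges only after smoothing. Friedel oscillations and other structure on the scale of the Fermi wavelength are thus not resolved. Electron interactions, positive temperature and short-range disorder in the bulk have not been treated.
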